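\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\set}[1]{\ensuremath{\left\{#1 \right\}}}
\newcommand{\chis}[1]{\chi_{\mathrm{st}}'(#1)}
\newcommand{\chisl}[1]{\mathrm{ch}_{\mathrm{st}}'(#1)}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cov}{\mathrm{cov}}

\title{Star $6$-edge-choosability of $3$-edge-colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \textit{star edge-coloring}, adjacent edges get distinct colors and every path or cycle with four edges gets at least three colors. Dvo\v{r}\'{a}k, Mohar and \v{S}\'{a}mal (J. Graph Theory 72 (2013), 313--326) conjectured that six colors suffice for subcubic graphs, and asked whether lists of size six suffice as well. We prove the list statement for all $3$-edge-colorable graphs, and so for all bipartite subcubic graphs, all bridgeless planar cubic graphs, and almost all cubic graphs. The bound $6$ is best possible.
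\end{abstract}

{\noindent\small \textbf{Keywords:} Star edge-coloring, list star chromatic index, subcubic graph, $2$-factor.}

\section{Introduction}

Our graphs are finite and loopless, and parallel edges are allowed. A graph is \textit{subcubic} if all its degrees are at most $3$, and \textit{cubic} if they all equal $3$. A \textit{star edge-coloring} is a proper edge-coloring in which no path or cycle with four edges uses only two colors. The \textit{star chromatic index} $\chis{G}$ is the least number of colors in such a coloring of $G$.

This coloring was introduced by Liu and Deng~\cite{LiuDen08}; see~\cite{LeiShi20} for a survey. Its study on subcubic graphs began with the following bound from~\cite{DvoMohSam13}.

\begin{theorem}[Dvo\v{r}\'{a}k, Mohar, \v{S}\'{a}mal, 2013]
Every subcubic graph $G$ satisfies $\chis{G}\le 7$.
\end{theorem}

Six colors are sometimes needed, for instance for $K_{3,3}$ and the triangular prism, and the same paper predicts that they are always enough.

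\begin{conjecture}[Dvo\v{r}\'{a}k, Mohar, \v{S}\'{a}mal, 2013]
\label{conj:cub}
Every subcubic graph $G$ satisfies $\chis{G}\le 6$.
\end{conjecture}

The conjecture has been verified for outerplanar graphs~\cite{BezLuzMocSotSkr16}, for graphs of maximum average degree below $5/2$~\cite{LeiShiSon17}, and for cubic Halin graphs~\cite{CasGraRas19}.

Suppose now that every edge $e$ has to receive a color from its own list $L(e)$. A graph $G$ is \textit{star $k$-edge-choosable} if it has such a star edge-coloring whenever all lists have size $k$. The least such $k$ is the \textit{list star chromatic index} $\chisl{G}$. Question~3 of~\cite{DvoMohSam13} asks whether this parameter is at most $7$, or even at most $6$, for subcubic graphs. Kerdjoudj, Kostochka and Raspaud~\cite{KerKosRas18} obtained the bound $8$, and the first part of the question was settled in~\cite{LuzMocSot19}.

\begin{theorem}[Lu\v{z}ar, Mockov\v{c}iakov\'{a}, Sot\'{a}k, 2019]
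\label{thm:seven}
Every subcubic graph $G$ satisfies $\chisl{G}\le 7$.
\end{theorem}

The second part is a strengthening of Conjecture~\ref{conj:cub}.

\begin{question}[Dvo\v{r}\'{a}k, Mohar, \v{S}\'{a}mal, 2013]
\label{q:main}
Does every subcubic graph $G$ satisfy $\chisl{G}\le 6$?
\end{question}

The answer is known to be positive when the maximum average degree is below $5/2$~\cite{KerKosRas18} and when there is no $K_4$-minor (see~\cite{LeiShi20}); claw-free graphs were treated by Cui and Han~\cite{CuiHan22}. We answer Question~\ref{q:main} for all $3$-edge-colorable graphs, and for somewhat more.

\begin{theorem}
\label{thm:main}
Let $G$ be a $3$-edge-colorable graph or, more generally, a subgraph of a cubic graph having a $2$-factor whose odd cycles are all triangles. Then
$$
	\chisl{G}\le 6\,.
$$
\end{theorem}

The next statement follows from K\H{o}nig's theorem, Tait's form of the Four Color Theorem, and the Hamiltonicity of almost all cubic graphs~\cite{RobWor92}.

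\begin{corollary}
Bipartite subcubic graphs, bridgeless planar cubic graphs and Hamiltonian cubic graphs are star $6$-edge-choosable. In particular, almost all cubic graphs are star $6$-edge-choosable.
\end{corollary}

The graph $K_{3,3}$ and the prism show that $6$ cannot be lowered for any of these three classes. We do not settle Question~\ref{q:main} in full; Section~\ref{sec:disc} describes what is left.

\section{Proof of Theorem~\ref{thm:main}}

We start from the scheme used for Theorem~\ref{thm:seven} in~\cite{LuzMocSot19}: color a matching, delete its colors from the lists of nearby edges, and color the remaining cycles. With lists of size six only two colors may survive on an edge, and then the cycles need not be colorable. We therefore put additional restrictions on the colors of the matching, and show by counting that all of them can be obeyed.

We begin with two lemmas on cycles with short lists. Then we choose the restrictions, first for long cycles and then for short ones. At the end we color the matching.

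Let $C$ be a cycle with edges $e_1,\dots,e_n$, where $n\ge4$ and indices are taken modulo $n$. Let $e_i$ have a list $A_i$ of at least two colors. A list is \textit{small} if it has two colors, and \textit{large} otherwise. In a proper coloring, $e_i$ is \textit{rich} if $e_{i-1}$ and $e_{i+1}$ have distinct colors. A proper coloring of $C$ is a star edge-coloring exactly when at least one of any two consecutive edges is rich. An index $j$ is \textit{split} unless $A_j$ and $A_{j+1}$ are the same small list. If $j$ is split, then for every color $x$
\begin{equation}
\label{eq:split}
\text{there are $y\in A_j$ and $z\in A_{j+1}$ such that $x,y,z$ are distinct.}
\end{equation}

\begin{lemma}
\label{lem:even}
Let $n\ge6$ be even and let every even index be split. If $C$ has no star edge-coloring from the lists, then their union $K$ has exactly three colors, and
\begin{itemize}
\item[$(a)$] $A_i\ne A_{i+1}$ for every $i$;
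\item[$(b)$] if $A_i=K$, then $A_{i-1}=A_{i+1}$;
\item[$(c)$] there are at least two even indices $j$ with both $A_j$ and $A_{j+1}$ small.
\end{itemize}
\end{lemma}

\begin{proof}
A \textit{selection} is a choice of pairs $S_i\subseteq A_i$ with $S_j\ne S_{j+1}$ for all even $j$. Selections exist. If $A_i$ is large, then $S_i$ may be replaced by any pair in $A_i$, with at most one exception.

Fix a selection. By~\eqref{eq:split}, for even $j$ there is a map $g_j\colon S_{j-1}\to S_{j+1}$ such that for every $x\in S_{j-1}$ some $y\in S_j$ makes $x,y,g_j(x)$ distinct. A fixed point of the composition of these maps around $C$ would give a coloring with all even edges rich. Hence no $g_j$ can be chosen constant.

Suppose that $z\in S_{j+1}\setminus S_{j-1}$. Since $g_j$ cannot be constantly $z$, we have $S_j=\set{x,z}$ for some $x\in S_{j-1}$. The other color of $S_{j+1}$ is not in $S_j$, so the same argument puts it in $S_{j-1}$. Reading $C$ also in the opposite direction, we obtain for every $i$ that
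\begin{equation}
\label{eq:rigid}
S_{i-1}=S_{i+1}\ne S_i\,,\quad\text{or}\quad S_{i-1},S_i,S_{i+1}\text{ are the three pairs in a $3$-set.}
\end{equation}
If $A_i$ is large, then there are two choices for $S_i$, so~\eqref{eq:rigid} forces $S_{i-1}=S_{i+1}$ in every selection. Thus $A_{i-1}$ and $A_{i+1}$ are the same small list. Together with~\eqref{eq:rigid}, this proves $(a)$ and $(b)$ once we know that $|K|=3$.

Next we rule out the following \textit{alternating} situation: the lists of one parity all contain a pair $P=\set{a,b}$, and the other lists are all large or all contain a pair $Q$ disjoint from $P$. In that situation, give the edges of the second kind colors outside $P$, using a single color in the case of $Q$. If $n/2$ is even, color the remaining edges alternately with $a$ and $b$. If $n/2$ is odd, first recolor one edge $e_i$ of the second kind so that it differs from $e_{i-2}$ and $e_{i+2}$. Say its color is not $a$. Then color $e_{i+1},e_{i+3},\dots,e_{i-1}$ with $a,b,\dots,a$. All edges of the second kind except $e_i$ are rich, and so are $e_{i\pm1}$. Either way we get a star edge-coloring, a contradiction.

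If two consecutive pairs of a selection were disjoint, then~\eqref{eq:rigid} would give the alternating situation. So $S_i\cup S_{i+1}$ is a $3$-set, and by~\eqref{eq:rigid} it does not depend on $i$. Moreover, a large list $A_i$ contains no pair disjoint from $A_{i-1}$, and hence equals $A_{i-1}\cup S_i$. This shows that $|K|=3$.

Suppose that $(c)$ fails. If $j$ is even, $A_{j+1}$ is large, and one of $A_{j+2},A_{j+3}$ is large, then the latter must be $A_{j+3}$. So if every even $j$ has $A_j$ or $A_{j+1}$ large, we are in the alternating situation. We may therefore assume that $j=n$ is the only exception. Then the lists $A_1,\dots,A_n$ read
$$
	P,K,P,\dots,K,P,\quad Q,K,Q,\dots,K,Q,
$$
where $P=\set{a,b}$ and $Q=\set{a,c}$. Let $K$ occur $r$ times in the first stretch and $s$ times in the second. We have $r+s\ge2$, and by symmetry $r\ge s$. Color the $K$-edges with $c$ in the first stretch and with $b$ in the second. Let the colors of the $P$-edges alternate, and likewise those of the $Q$-edges. Then all $K$-edges are rich.

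If $s=0$, start with $b$ on $e_1$. Color $e_n$ with $c$ if $e_{n-1}$ has color $a$, which makes $e_n$ rich. Otherwise color $e_n$ with $a$, which makes $e_1$ and $e_{n-1}$ rich.

If $s\ge1$, it suffices that at both junctions the $P$-edge and the $Q$-edge have colors $(a,c)$ or $(b,a)$, since then one of them is rich. Start with $a$ on $e_1$ and $c$ on $e_n$. This works if $r\equiv s \pmod 2$. Otherwise $r\ge2$. We then color $e_1,e_2,e_3$ with $a,b,a$ and let the $P$-edges alternate from $e_3$ on. Now $e_2$ is not rich, but $e_1$ and $e_3$ are, and the other junction is correct.

In each case $C$ has a star edge-coloring. This contradiction proves $(c)$.
\end{proof}

\begin{lemma}
\label{lem:four}
Let $n=4$. Unless all four lists are the same small list, $C$ has a star edge-coloring from them. If they are all the same large list, then in addition any one color can be avoided at any one vertex.
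\end{lemma}

\begin{proof}
Shrink the lists to pairs that are not all equal, say $A_1\ne A_2$. Color $e_1$ from $A_1\setminus A_2$, and then color $e_4$ and $e_3$ properly. If $e_3$ has the color of $e_1$, choose for $e_2$ a color different from that of $e_4$. Otherwise choose one different from that of $e_3$. For the second statement use a pattern $p,q,p,r$, where the first two edges meet at the given vertex and $p,q$ differ from the given color.
\end{proof}

We now fix the setting. Suppose that a graph is $3$-edge-colored. Take two copies of it, and join each vertex to its copy by one edge of each missing color. In the resulting cubic graph two color classes form a $2$-factor with even cycles. So we may assume that $G$ is connected and cubic, that it has a $2$-factor $F$ whose odd cycles are triangles, and that every edge $e$ has a list $L(e)$ of exactly six colors. Choose such an $F$ with the fewest cycles, and let $M=E(G)\setminus E(F)$. We may assume the following.
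\begin{itemize}
\item[(F1)] Two adjacent vertices of a $4$-cycle of $F$ are never matched by $M$ to two adjacent vertices of another $4$-cycle of $F$.
\item[(F2)] At most two edges of $M$ join antipodal vertices of any one $8$-cycle of $F$.
\end{itemize}
Indeed, if (F1) fails, the two cycles can be merged into an $8$-cycle. If $v_1\dots v_8$ violates (F2), we may assume that $v_1v_5,v_2v_6,v_3v_7\in M$. Replace this cycle by $v_1v_5v_4v_3v_2v_6v_7v_8$, which has exactly two antipodal chords.

For a cycle $C=v_1\dots v_n$ of $F$, let $m_i$ be the edge of $M$ at $v_i$, and let $\mu_i$ denote its color once it has one. Put
$$
	e_i=v_{i+1}v_{i+2},\qquad L_i=L(e_i),\qquad A_i=L_i\setminus\set{\mu_i,\mu_{i+1},\mu_{i+2},\mu_{i+3}}.
$$
We say that $e_i$ \textit{sees} $m_i,\dots,m_{i+3}$. We always have $|A_i|\ge2$, and $A_i$ is small only if $\mu_i,\dots,\mu_{i+3}$ are four distinct colors of $L_i$. The \textit{separation} conditions of $C$ require $\mu_i\ne\mu_{i+1}$ whenever $m_i\ne m_{i+1}$.

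In a proper edge-coloring, a \textit{repetition} is a path with edges $e,f,g$ such that $e\in M$ and $g$ has the color of $e$. It is \textit{safe} if the color of $f$ appears at neither end-vertex of the path. Every edge of a bichromatic path or cycle of length four is the first edge of a subpath of length three. Hence
\begin{quote}
\textit{a proper edge-coloring of $G$ is a star edge-coloring if it is one on each cycle of $F$ and all repetitions are safe.}
\end{quote}
If separation holds on $C$ and every $e_i$ is colored from $A_i$, then no repetition has its middle edge on $C$.

Some edges of $M$ will be \textit{postponed}, and on the others we impose \textit{restrictions}. A \textit{unary} restriction forbids one color on one edge. A \textit{binary} restriction concerns two distinct edges, and each color of either edge excludes at most one color of the other, as in correspondence coloring~\cite{DvoPos18}. Separation conditions between non-postponed edges are always among the restrictions.

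Let $R$ be a set of non-postponed edges of $M$. The \textit{load} of $m\in R$ is the number of unary restrictions on $m$ plus the number of binary restrictions between $m$ and other members of $R$. We call $R$ \textit{stuck} if it is nonempty and all its loads are at least $6$. If no set is stuck, then the non-postponed edges can be colored greedily so that all restrictions hold.

Every unit of load is charged to a cycle of $F$, namely the cycle imposing the restriction unless we say otherwise. Let $\cost(C,R)$ be the total charge of $C$, and let $\cov(C,R)$ be the number of vertices of $C$ covered by $R$. For a stuck set $R$,
\begin{equation}
\label{eq:sum}
	\sum_C \cost(C,R)\ \ge\ 6|R|\ =\ \sum_C 3\,\cov(C,R)\,.
\end{equation}
We call $C$ \textit{cheap} if $\cost(C,R)<3\,\cov(C,R)$ for every stuck set $R$ with $\cov(C,R)>0$. In all our constructions $\cov(C,R)=0$ implies $\cost(C,R)=0$.

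Let $C$ have length $n\ge6$, so that $n$ is even. At an index $j$ we may impose one of three conditions.
\begin{itemize}
\item[(U)] If $L_j\ne L_{j+1}$, fix $\beta\in L_{j+1}\setminus L_j$ and forbid it on $m_{j+4}$.
\item[(W)] If $|L_{j+1}\setminus L_j|\ge2$, fix two colors of $L_{j+1}\setminus L_j$ and forbid both on $m_{j+4}$.
\item[(B)] If $|L_{j+1}\setminus L_j|\le1$ and $m_j\ne m_{j+4}$, require $\mu_{j+4}\ne\pi(\mu_j)$. Here $\pi$ is the identity if $L_j=L_{j+1}$, and otherwise it exchanges the two colors of $L_j\bigtriangleup L_{j+1}$.
\end{itemize}
Suppose that $A_j$ and $A_{j+1}$ are both small. Then (U) gives $\beta\in A_{j+1}\setminus A_j$, and (W) gives $A_j\cap A_{j+1}=\emptyset$. Condition (B) gives $\mu_j\in A_{j+1}$ if $\mu_j\in L_{j+1}$, and $\mu_{j+4}\in A_j$ otherwise. Thus each condition makes $j$ split.

The \textit{basic condition} at $j$ is (B) if $L_j=L_{j+1}$, and (U) otherwise. It is available unless $L_j=L_{j+1}$ and $m_j=m_{j+4}$, in which case we call $j$ \textit{blocked}.

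Suppose that, besides separation, we impose one condition at each index of a set $N$ with no two consecutive elements. Give weight $2$ to $v_{j+4}$ for $j\in N$, and weight $0$ to the other vertices. The conditions cost at most the total weight of the covered vertices, and any $k$ consecutive vertices have weight at most $k+1$. If $R$ does not cover all of $C$, a maximal path of $k$ covered vertices therefore costs at most $2(k-1)+(k+1)<3k$. Hence
\begin{equation}
\label{eq:count}
\begin{aligned}
	\cost(C,R)&<3\,\cov(C,R) &&\text{if } 0<\cov(C,R)<n,\\
	\cost(C,R)&\le 2n+2|N|\le 3n &&\text{if } \cov(C,R)=n.
\end{aligned}
\end{equation}
In the second line the cost is below $3n$ if one of the conditions is (U).

We call $C$ \textit{uniform} if all $L_i$ are equal and no index is blocked.

\begin{lemma}
\label{lem:free}
Let $C$ be a cycle of $F$ of length $n\ge 6$ with no blocked index. We can choose restrictions for $C$, and postpone at most one of its chords, with the following properties.
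\begin{itemize}
\item[$(a)$] Whenever the restrictions hold, the postponed chord can be colored so that separation holds on $C$ and $C$ has a star edge-coloring from the lists $A_i$.
\item[$(b)$] If $C$ is not uniform, then it is cheap. If $C$ is uniform, the restrictions are separation and $\mu_j\ne\mu_{j+4}$ for all $j$ of one parity, which we may choose freely.
\end{itemize}
\end{lemma}

\begin{proof}
We consider three cases.

\medskip\noindent\textit{Case 1: $L_j=L_{j+1}$ for some $j$.}
Impose the basic conditions at all indices of one parity. If $C$ is not uniform, choose the parity so that (U) is used. Then~\eqref{eq:count} gives $(b)$.

Suppose that $C$ is not colorable from the lists $A_i$, and apply Lemma~\ref{lem:even}. If $A_i$ is small, then the third color of $K$ lies in $A_{i-1}\cap A_{i+1}$. Every edge of $M$ seen by $e_i$ is seen by $e_{i-1}$ or $e_{i+1}$, so this color is not in $L_i$. Thus $L_i$ differs from $L_{i-1}$ and $L_{i+1}$. One of any two consecutive lists is small, so $L_j\ne L_{j+1}$ for all $j$, a contradiction.

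\medskip\noindent\textit{Case 2: $L_j\ne L_{j+1}$ and $m_j\ne m_{j+4}$ for all $j$.}
Impose (U) at the index $n$, and (B) or (W) at every other even index. Again $C$ is cheap.

If $C$ is not colorable, Lemma~\ref{lem:even} gives an even $j\ne n$ with $A_j$ and $A_{j+1}$ small, and $K=A_{j-1}\cup A_j=A_{j+1}\cup A_{j+2}$. These equalities show that $\mu_j,\mu_{j+4}\notin K$, which contradicts (B). Two pairs in $K$ intersect, which contradicts (W).

\medskip\noindent\textit{Case 3: $L_j\ne L_{j+1}$ for all $j$, and $C$ has a chord $m=m_0=m_4$.}
Postpone $m$ and impose (U) at all odd indices. Then $C$ is cheap by~\eqref{eq:count}, and the odd indices are split whatever color $m$ gets. Separation leaves two colors $\gamma,\gamma'$ for $m$. Suppose that $C$ is colorable for neither, and let $K$ and $K'$ be the two sets given by Lemma~\ref{lem:even}.

For an edge $e_i$ that sees $m$, let $B_i$ be $L_i$ without the colors of the other edges seen by $e_i$. Then $|B_i|\ge3$, and $A_i$ equals $B_i\setminus\set{\gamma}$ or $B_i\setminus\set{\gamma'}$, respectively. If $K=K'$, then $B_0=B_1=K$ and so $A_0=A_1$, which is impossible. Hence $K\ne K'$.

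If $n\ge10$, then $e_5$ and $e_6$ do not see $m$, so $K=A_5\cup A_6=K'$, a contradiction. If $n=6$, then $A_3$ and $A_4$ are both large, which is also impossible.

So $n=8$, and every edge sees $m$. Each union $B_i\cup B_{i+1}$ equals $K\cup K'$, a set of four colors $\set{\gamma,\gamma',a,b}$. Call $i$ \textit{special} if $a,b\in B_i$. For special $i$ the list $A_i$ is large for one of the two colors of $m$, and so $B_{i-1}=B_{i+1}$ by Lemma~\ref{lem:even}. If two consecutive indices were special, the sets $B_i$ would have period two, contrary to Lemma~\ref{lem:even}$(c)$.

Hence we may assume that $B_i=\set{\gamma,\gamma',a}$ for all odd non-special $i$, and $B_i=\set{\gamma,\gamma',b}$ for all even non-special $i$. Two special indices at distance two leave room for only one special index of the other parity. So by symmetry all even special indices lie in a set $\set{i,i+4}$ with $i$ even. Color $m$ with $\gamma$, the odd edges with $a$, the edges $e_i,e_{i+4}$ with $b$, and $e_{i\pm2}$ with $\gamma'$. This is a star edge-coloring of $C$, a contradiction.
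\end{proof}

At a blocked index $j$ we always have $A_j=A_{j+1}$. Here we shall use the color of the chord on the cycle itself.

\begin{lemma}
\label{lem:blocked}
Let $C$ be a cycle of $F$ of length $n\ge6$ with a blocked index. We can choose restrictions that make $C$ cheap and have the following property. Whenever they hold, $C$ has a star edge-coloring from the lists $L_i$, proper together with $M$, in which every repetition with its middle edge on $C$ has both ends on $C$ and is safe.
\end{lemma}

\begin{proof}
A \textit{run} is a maximal interval $[a,b]$ of blocked indices. Its edges are $e_a,\dots,e_{b+1}$, and they all have the same list $A_b$. The indices $j$ and $j+4$ can both be blocked only if $n=8$. So by (F2) a run has at most four indices.

If some run $[a,b]$ has $b+3$ not blocked, we \textit{mark} one such run. Otherwise we mark all runs, and the structure is rigid. Suppose first that $n\ne8$ and that $b$ ends a run. Then $b+3$ ends a run too, so $b+6$ is blocked and $b+2$ is not. Thus exactly every third index is blocked. If $n=8$ and $0$ ends a run, then by (F2) the blocked indices lie in $\set{7,0,3,4}$. As $6$ is not blocked, $3$ does not end a run, so $4$ and then $7$ are blocked. In both cases the number of runs is even, each run has at most two indices, and consecutive runs are separated by exactly two indices.

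\medskip\noindent\textit{The restrictions.}
Let $N$ consist of the non-blocked indices whose distance from the last preceding blocked index is odd. Impose the basic conditions at $N$. For a marked run $[a,b]$ with $L_{b+1}\ne L_{b+2}$, forbid the color $\beta$ used at $b+1$ also on $m_{b+4}$. To pay for this, move one unit of weight from $v_{b+5}$ to $v_{b+4}$. Since $b\notin N$, any $k$ consecutive vertices still have weight at most $k+1$, so~\eqref{eq:count} remains valid.

If $|N|<n/2$, then $C$ is cheap. Otherwise $N$ is a parity class and only one run $[a,b]$ is marked. The chord $m_b$ is then involved in at most five restrictions, so no stuck set covers all of $C$. Again $C$ is cheap.

\medskip\noindent\textit{Preparing the marked runs.}
Suppose that the restrictions hold. Every index $j$ of a run with a small list satisfies
\begin{equation}
\label{eq:legal}
	\mu_j\in L_{j+1}\setminus\set{\mu_{j+1},\mu_{j+2},\mu_{j+3}}.
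\end{equation}
For each marked run $[a,b]$ we choose a color $\varphi_b\in A_{b+2}$ and delete it from the lists of $e_b$ and $e_{b+1}$. We claim that this can be done so that the new list has at least two colors, $b-1$ stays split if it is in $N$, and~\eqref{eq:legal} holds for $j=b$ if the new list is small.

If $A_{b+2}\not\subseteq A_b$, take $\varphi_b\notin A_b$. If $|A_b|\ge4$, take any $\varphi_b$. In the remaining case $A_{b+2}\subseteq A_b$ and $|A_b|=3$, since $b+1$ is split. Choose $\varphi_b$ with $A_b\setminus\set{\varphi_b}\ne A_{b-1}$.

Suppose that~\eqref{eq:legal} fails for $j=b$ in this last case. Then $\mu_{b+1},\mu_{b+2},\mu_{b+3}$ are distinct colors of $L_{b+1}$. If $L_{b+1}=L_{b+2}$, then separation and (B) give $\mu_{b+1}\in A_{b+2}\setminus A_b$. Otherwise $\beta\in A_{b+2}\setminus A_b$. Both are contradictions, and the claim follows.

\medskip\noindent\textit{Coloring along $C$.}
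We color the edges in cyclic order, keeping the colored path properly colored and free of bichromatic paths of length four. An edge is \textit{fresh} if its color differs from those of the two edges before it. The edge after a fresh edge may take any color other than that of its predecessor. We make $e_{j+1}$ fresh for every $j\in N$.

If $j\in N$ and $j-1$ is not blocked, then $j-2\in N$, and we color $e_j,e_{j+1}$ by~\eqref{eq:split}. On reaching a run $[a,b]$, either $e_a$ or $e_{a-1}$ is fresh. If the run is unmarked and has a large list, we make $e_a,\dots,e_b$ fresh and color $e_{b+1},e_{b+2}$ by~\eqref{eq:split}. In a marked run we make all edges with large lists fresh. If there are no others, then $\varphi_b$ makes $e_{b+2}$ fresh.

It remains to treat a run that ends with two or more edges having the same small list $P$. Let $\psi=\varphi_b$ if the run is marked. Otherwise let $\psi$ be a color outside $P$ in the list of $e_{b+2}$; it exists because $b+1$ is split. The first edge with list $P$ is already colored or follows a fresh edge, so it gets a color of $P$. Each later edge $e_{j+1}$ of the run gets a color of $P$ if possible. Otherwise it gets the color $\mu_j$, and we call it \textit{exposed}. Throughout we obey one more rule:
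\begin{quote}
\textit{the edge after an exposed edge differs from the four edges before it.}
\end{quote}
Consider a maximal block of consecutive exposed edges. The three edges before it alternate between the two colors of $P$. The first three exposed colors lie outside $P$ and are distinct by~\eqref{eq:legal}, so they obey all rules. There is no fourth, since the rule would then exclude only one color of $P$.

Finally, color $e_{b+2}$ with $\psi$. This color is not in $P$. It also differs from $\mu_{b+2},\mu_{b+3},\mu_{b+4}$, which are the colors of $e_{b-1},e_b,e_{b+1}$ if these are exposed. So $e_{b+2}$ is fresh and obeys the rule.

By~\eqref{eq:legal}, an exposed edge $e_{j+1}$ is properly colored and creates only the repetition $m_j,e_{j+2},e_{j+1}$. The ends of this path are $v_j$ and $v_{j+2}$. The edge $e_{j+2}$ differs from $e_{j-2},e_{j-1},e_j$ by the rule. It differs from $m_{j+2}$ because its color is in $A_{j+2}$ or equals $\mu_{j+1}$. Hence the repetition is safe.

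\medskip\noindent\textit{Closing the cycle.}
Suppose first that a single run is marked, and that it ends at $0$. Color $e_2$ with $\varphi_0$, regard it as fresh, and go once around $C$. We return to $e_2$ with the same color $\varphi_0$, and now $e_2$ really is fresh, so $e_1$ is rich. Since $3$ is not blocked, it lies in $N$. Hence $e_4$ is fresh and $e_3$ is rich. This settles all paths that cross the starting point.

Suppose now that all runs are marked. Give every $e_{b+2}$ its color $\varphi_b$. These are exactly the edges outside the runs. Consider a run, and let $p$ be the color of the edge before it. Unless its first two edges have the same small list containing $p$, we give them distinct colors other than $p$. The coloring of this run then does not depend on the previous run.

Otherwise this list is $\set{p,q}$ and the first edge gets $q$. The previous run matters only if its last edge has color $q$, in which case we say that it \textit{disturbs} the present one. A disturbed run has its second edge exposed, and also its third edge if there is one. Its last edge $e_{b+1}$ then has the color $\mu_{b+4}\notin A_{b+3}$, so it does not disturb the next run.

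If some run does not disturb its successor when it is itself undisturbed, then it never disturbs it. We start with this successor and go once around $C$. Otherwise we let undisturbed and disturbed runs alternate, which is possible because the number of runs is even.
\end{proof}

Next we deal with the short cycles.

\begin{lemma}
\label{lem:short}
We can choose restrictions for the cycles of $F$ of length at most $4$, and postpone some edges of $M$ joining two $4$-cycles, so that all these cycles are cheap and the following holds. Whenever the restrictions hold and the longer cycles have been colored, the postponed edges and the short cycles can be colored from their lists, properly, so that every short cycle is star edge-colored and every repetition with its middle edge on a short cycle is safe.
\end{lemma}

\begin{proof}
Call a $4$-cycle $S$ of $F$ \textit{critical} if it meets four distinct edges of $M$ and its four edges have the same list $L_S$. On every other short cycle we impose only separation, which costs at most $2$ per covered vertex. Such a cycle is colorable from the lists $A_i$. For lengths $2$ and $3$ these lists are large, and for length $4$ we use Lemma~\ref{lem:four}.

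Two critical cycles are \textit{neighbors} if an edge of $M$ joins them. By (F1), at most two edges do so. We say that $S$ is \textit{twisted towards} $S'$ if two opposite vertices of $S$ are matched to two adjacent vertices of $S'$. Order the critical cycles so that those twisted towards some critical cycle come first. In this order, greedily choose a maximal set $\mathcal I$ of pairwise non-neighboring critical cycles.

Each critical $S\notin\mathcal I$ has an earlier neighbor $S'\in\mathcal I$, and $S$ is not twisted towards $S'$. For otherwise $S'$ would be twisted towards some cycle as well. A pair of opposite vertices of $S'$ meets every pair of adjacent ones, so that cycle would be $S$, and three edges would join $S$ and $S'$.

Postpone an edge $d_S\in M$ joining $S$ to $S'$, and let $s_S$ be the edge of $M$ at the opposite vertex of $S$. The edge $s_S$ is not postponed. Fix a bijection $\theta_S\colon L_S\to L(d_S)$ that fixes the common colors. If $s_S$ receives a color $x\in L_S$, we call $\theta_S(x)$ the \textit{proposed color} of $d_S$.

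On a critical cycle $S\notin\mathcal I$ we impose the two separation conditions that do not involve $d_S$. On a cycle of $\mathcal I$ we impose all four, replacing the color of each postponed edge $d_S$ by its proposed color. Such a condition is a restriction on $s_S$, and it is void when there is no proposed color. As $S$ is not twisted towards $S'$, each of these conditions concerns two distinct edges, unless it compares $d_S$ and $d_T$ with $s_S=s_T$. In that case we omit it.

The load that $s_S$ receives on behalf of $d_S$ is at most $2$, and we charge it to $S$. A cycle of $\mathcal I$ then costs at most $2$ per covered vertex. A critical cycle $S\notin\mathcal I$ costs nothing if $s_S\notin R$. If $s_S\in R$ and $t$ further vertices of $S$ are covered, it costs at most $2+2t<3(1+t)$. So all short cycles are cheap.

Now suppose that the restrictions hold. If the three non-postponed edges at a critical cycle $S\notin\mathcal I$ have distinct colors from $L_S$, give $d_S$ its proposed color. This color is either that of $s_S$ or lies outside $L_S$. Then color the remaining edges $d_S$ greedily, respecting their four separation conditions. In this way every critical $S\notin\mathcal I$ gets a large common list $A_i$.

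Separation can now fail only at an omitted condition, that is, when $d_S$ and $d_T$ have the same color and are joined by an edge $f$ of a cycle in $\mathcal I$. Such a cycle has a large list too. Color all cycles of $\mathcal I$ with large lists by Lemma~\ref{lem:four}. Then color the critical cycles outside $\mathcal I$ by the same lemma, avoiding the color of $f$ at the ends of $d_S$ in $S$ and of $d_T$ in $T$. This makes the repetition $d_S,f,d_T$ safe. Each $S$ gets at most one such demand, since $T$ is determined by $s_S$.

There remain the cycles $S=v_0v_1v_2v_3$ of $\mathcal I$ with a small list. Name the colors so that $\mu_i=i$ and $L_S=\set{0,1,2,3,x,y}$. The other end of $m_i$ lies on a cycle that is already colored. Let $T_i$ be the pair of colors of that cycle at this end. The table gives three colorings of $v_0v_1,v_1v_2,v_2v_3,v_3v_0$, each with conditions under which all its repetitions are safe.
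$$
\begin{array}{c|l}
(3,0,1,2) & i-1\notin T_i\text{ for all } i \pmod 4\\
(x,0,1,y) & x\notin T_0,\quad 0\notin T_1\\
(x,0,y,1) & x\notin T_0,\quad x\notin T_1
\end{array}
$$
We may also use their images under the symmetries of $S$ and the exchange of $x$ and $y$. If all $T_i$ equal $\set{x,y}$, the first coloring works. Otherwise, say $x\notin T_0$. If no coloring works, then the last two rows and their mirror images give $T_1=T_3=\set{0,x}$. Thus $y\notin T_1$ and $y\notin T_3$. The same argument at $v_1$ gives $T_0=\set{1,y}$, and at $v_3$ it gives $T_0=\set{3,y}$, a contradiction.
\end{proof}

For the last step we need the list version of Brooks' theorem~\cite{ErdRubTay79,Viz76}, in the following special case.

\begin{theorem}[Vizing, 1976; Erd\H{o}s, Rubin, Taylor, 1979]
\label{thm:brooks}
The vertices of a connected simple graph of maximum degree at most $6$, other than $K_7$, can be properly colored from any lists of size $6$.
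\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose restrictions by Lemmas~\ref{lem:free}, \ref{lem:blocked} and~\ref{lem:short}. It suffices to color the non-postponed edges of $M$ so that all restrictions hold. The three lemmas then extend this to a proper edge-coloring of $G$ that is a star edge-coloring on each cycle of $F$ and has only safe repetitions.

Suppose that $R$ is stuck. Every cycle is cheap or uniform. By~\eqref{eq:sum} and~\eqref{eq:count}, every cycle with a covered vertex is therefore uniform and completely covered. Since $G$ is connected, all cycles of $F$ are uniform and $R=M$. So we are done unless all cycles are uniform.

Assume that they are. Suppose that some edge $m\in M$ joins two different cycles, or two vertices at even distance on one cycle. Choose the parities in Lemma~\ref{lem:free} so that $m$ is subject only to separation. Its load is then at most $4$, so $M$ is not stuck, and we are done.

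In the remaining case $F$ is a Hamiltonian cycle, and every edge of $M$ has one even and one odd end. Use the even indices in Lemma~\ref{lem:free}. Every restriction says that two edges get distinct colors, and every edge of $M$ is involved in at most six of them. So the restrictions define a connected simple graph $H$ on $M$ of maximum degree at most $6$. By Theorem~\ref{thm:brooks} it is enough to show that $H\ne K_7$.

Suppose that $H=K_7$. Then $F$ has length $14$, and the $21$ restrictions concern distinct pairs. Label the edge $m_{2i}$ by $i\in\mathbb Z_7$, and let $\tau(i)$ be the label of $m_{2i+1}$. The conditions (B) join $i$ to $i\pm2$, and separation joins $\tau(i)$ to $i$ and $i+1$. Hence $\tau(i)-i$ and $\tau(i)-i-1$ both lie in $\set{\pm1,\pm3}$, which forces $\tau(i)=i+4$ for all $i$. But then the pair $\set{0,4}$ occurs twice, for $i=0$ and for $i=3$. This contradiction completes the proof.
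\end{proof}

\section{Discussion}
\label{sec:disc}

Theorem~\ref{thm:main} gives the optimal answer to Question~\ref{q:main} for $3$-edge-colorable graphs, but it does not cover all subcubic graphs. Cubic graphs without a perfect matching are left out. So are triangle-free cubic graphs that are not $3$-edge-colorable, and some planar graphs with bridges.

The parity of the cycles enters through the count~\eqref{eq:count}. With lists of size six, a cycle of length $n$ may cost $3n$. Separation takes $2n$, and a condition at every second index takes the remaining $n$. On an odd cycle, $(n+1)/2$ conditions are needed just to meet every two consecutive indices, and this already exceeds the budget. Odd cycles of length at least five therefore require a further source of savings. The natural next case is the following.

\begin{question}
Is every cubic graph with a perfect matching star $6$-edge-choosable?
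\end{question}

\end{document}
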